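# Heat decay on forms is not a quasi-isometry invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two closed manifolds whose universal covers are bi-Lipschitz diffeomorphic, but whose heat kernels on 2-forms have inequivalent large-time decay. The same happens for two bi-Lipschitz equivalent groups of type $F_\infty$. Thus the spectral density near zero, the homotopy invariant of Novikov–Shubin and Gromov–Shubin, is not an invariant of large-scale geometry. We also construct a group with a finite classifying space and a vanishing Novikov–Shubin number. Finally, we show that among groups of polynomial growth the Lott–Lück positivity conjecture holds only for the virtually abelian ones.

## 1. Introduction

Let $X$ be a closed Riemannian manifold or a group of type $F_\infty$. Let $\Delta_p$ be the Laplacian on square-integrable $p$-forms on the universal cover. For a group, use cellular cochains and a classifying space with finite skeleta. With $\operatorname{Tr}$ the von Neumann trace, put
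$$N_p^X(\lambda)=\operatorname{Tr}\chi_{[0,\lambda^2]}(\Delta_p),\qquad \Theta_p^X(t)=\operatorname{Tr}e^{-t\Delta_p}.$$
Write $N\approx N'$ if $N(\lambda)\le N'(C\lambda)$ and $N'(\lambda)\le N(C\lambda)$ for some $C$ and all small $\lambda\ge0$. The class of $N_p^X$ is a homotopy invariant [GS]. It determines the Novikov–Shubin number
$$\liminf_{\lambda\to0}\frac{\log\big(N_p^X(\lambda)-N_p^X(0)\big)}{\log\lambda}.$$

Guido and Isola [GI1] showed, for a class of open manifolds of polynomial growth, that the Novikov–Shubin number in degree $0$ is a metric dimension, invariant under rough isometries. This raises two questions in higher degrees.

**Is the spectrum near zero determined by large-scale geometry?** The expectation that it is goes back to Gromov [G93, 8.A6]. All previous results that I know of are positive.

- In degree $0$, heat decay on groups is a quasi-isometry invariant (Pittet–Saloff-Coste [PS]).
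- Bendikov, Pittet and Sauer [BPS] state the corresponding result for $N_0$. They also announce invariance of $N_p$ in every degree under uniform measure equivalence.
- In every degree, the Novikov–Shubin numbers are bi-Lipschitz invariants of open manifolds with a regular exhaustion [GI2]. They are quasi-isometry invariants of amenable groups of type $F_\infty$ (Sauer [Sau]).

**Are the Novikov–Shubin numbers positive?** Lott and Lück [LL] conjectured this for all finite complexes. It holds over virtually abelian groups [Lo, Lü2]. Grabowski [Gr] and Kotowski–Virág [KV] found counterexamples over solvable groups of exponential growth. Those counterexamples are not classifying spaces. Positivity for groups of type $F_\infty$ is stated as an open question in [LLMSU].

We prove the following.

**Theorem A.** *For every $\varepsilon\in(0,1)$ there are a group $G$ of type $F_\infty$ and a central extension $1\to\mathbb Z\to\tilde G\to G\to1$ with these properties.*

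1. *$\tilde G$ is bi-Lipschitz equivalent to $G\times\mathbb Z$.*
2. *Both groups have vanishing second $L^2$-Betti number. There are $\delta>0$ and $t_m\to\infty$ such that*
$$\Theta_2^{\tilde G}\big(t_m^{\,2-\varepsilon}\big)\ \ge\ \exp\big(t_m^{\,\delta}\big)\ \Theta_2^{G\times\mathbb Z}(t_m).$$
*No inequality $N_2^{\tilde G}(\lambda)\le C\,N_2^{G\times\mathbb Z}(C\lambda)$ holds near $0$.*
3. *There are a closed $7$-manifold $M$ and a circle bundle $E\to M$ such that the universal covers of $E$ and $M\times S^1$ are bi-Lipschitz diffeomorphic, and (2) holds for their heat kernels on $2$-forms.*

**Theorem B.**

1. *Let $a,b$ be the standard generators of the integer Heisenberg group. The element $b-a-1$ is injective on $\ell^2$, and its spectral density function is at least $c/\log^2(1/\lambda)$ near $0$. Consequently, all integral matrices over a group of polynomial growth have positive Novikov–Shubin number if and only if the group is virtually abelian.*
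2. *There is a group $G$ with a finite classifying space such that $N_2^G(0)=0$ and $N_2^G(\lambda)\ge c/\log^2(1/\lambda)$ near $0$. Its Novikov–Shubin number in degree $2$ is zero.*

Theorem A concerns the full Gromov–Shubin invariant. In my examples both Novikov–Shubin numbers equal $\infty$. I do not decide whether that number alone is a quasi-isometry invariant.

**Idea of the proof of Theorem A.** Take the Fourier transform along the centre. At frequency $\theta$, the extension carries a magnetic field of strength $\theta$, while the product carries none. On a triangle group we find a spectral band of dimension $\kappa+\theta/10\pi$. We then build an operator whose low-energy states must lie in this band at each of $k$ commuting copies of the triangle group.

The field multiplies the dimension of these states by $e^{ck\theta}$, and it costs a factor $e^{-t\theta^2}$ in the heat trace. So it increases the heat trace until time about $k^2$. For the product, the heat trace has already fallen to $\kappa^k$ shortly after time $k$.

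Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Spectral functions and modules

Let $\mathcal N=\mathcal N\Lambda$ be the von Neumann algebra of a countable group $\Lambda$. Write $\tau$ for its trace and $\operatorname{Tr}$ for the unnormalised extension to matrices. For an $m\times n$ matrix $D$ over $\mathcal N$, put
$$N_D(\lambda)=\operatorname{Tr}\chi_{[0,\lambda^2]}(D^*D),\qquad\Theta_D(t)=\operatorname{Tr}e^{-tD^*D},\qquad\operatorname{coker}D=\mathcal N^n/\mathcal N^mD .$$
The two functions do not change if $\Lambda$ is enlarged.

A *Hilbert submodule* is the range of a projection in $M_n(\mathcal N)$, and its dimension is the trace of that projection. The number $N_D(\lambda)$ is the largest dimension of a Hilbert submodule on which $\|D\xi\|\le\lambda\|\xi\|$ [Lü1, §2.1]. The same holds over any finite von Neumann algebra.

We have $\Theta(t)=\int_0^\infty2t\lambda e^{-t\lambda^2}N(\lambda)\,d\lambda$. Hence an inequality $N(\lambda)\le CN'(C\lambda)$ near $0$ gives, with a new constant,
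$$\Theta(t)\le C\,\Theta'(t/C)+Ce^{-t/C}\qquad(t\ge1).\tag{2.1}$$

The next two lemmas are standard (compare [Lü1, Chapters 2 and 6]).

**Lemma 2.1.** *If $\operatorname{coker}D\cong\operatorname{coker}D'$, then $N_D\approx N_{D'}$.*

*Proof.* Represent the isomorphism and its inverse by matrices $U$ and $U'$. Then $D'U'=VD$ and $UU'=1+KD$ for some matrices $V,K$. Suppose $\|D\xi\|\le\lambda\|\xi\|$ and $\lambda\|K\|\le\frac12$. Then $\|\xi\|\le2\|U\|\|U'\xi\|$, so $\|D'U'\xi\|\le C\lambda\|U'\xi\|$. Thus $N_D(\lambda)\le N_{D'}(C\lambda)$. The other inequality is symmetric. ∎

**Lemma 2.2.** *Let $X$ be a $2$-connected free $\Lambda$-CW-complex of finite type. Suppose $H_0(\Lambda;\mathcal N)=H_1(\Lambda;\mathcal N)=0$ and $H_2(\Lambda;\mathcal N)\cong\operatorname{coker}D$. Then the cellular Laplacian of $X$ satisfies $N_2\approx N_D$.*

*Proof.* The complex $\mathcal N\otimes_{\mathbb Z\Lambda}C_*(X)$ computes $H_j(\Lambda;\mathcal N)$ for $j\le2$. Let $\partial_j:\mathcal N^{n_j}\to\mathcal N^{n_{j-1}}$ be its boundary matrices. Exactness in degrees $0$ and $1$ shows that the image of $\partial_2$ is a direct summand. So $\partial_2$ has a generalised inverse, and hence closed range as an operator. Therefore $\mathcal N^{n_2}=\ker\partial_2\oplus\mathcal N^{n_1}\partial_2^*$.

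It follows that the stacked matrix $T=\binom{\partial_3}{\partial_2^*}$ has cokernel $H_2(\Lambda;\mathcal N)$. Since $T^*T=\Delta_2$, Lemma 2.1 applies. ∎

## 3. Every matrix is realised by a group

The following proposition is inspired by the computation of the $\ell^2$-cohomology of Artin groups by Davis and Leary [DL].

**Proposition 3.1.** *Let $\Gamma$ be a group of type $F_\infty$ and $\mathcal M$ a finitely presented $\mathbb Z\Gamma$-module. There is a group $P$ with an action of $\Gamma$ such that:*

1. *$P\rtimes\Gamma$ is of type $F_\infty$, and has a finite classifying space if $\Gamma$ does.*
2. *For every epimorphism $\Gamma'\to\Gamma$, the group $G'=P\rtimes\Gamma'$ satisfies*
$$H_0(G';\mathcal NG')=H_1(G';\mathcal NG')=0,\qquad H_2(G';\mathcal NG')\cong\mathcal NG'\otimes_{\mathbb Z\Gamma'}\mathcal M .$$

*Proof.* Start with a Cayley $2$-complex of $\Gamma$. Attach one free orbit of loops for each generator of $\mathcal M$. For each relation of $\mathcal M$, attach one free orbit of $2$-cells along a loop representing it in $H_1$. After subdivision we obtain a connected flag complex $L$ with a free cocompact $\Gamma$-action and $H_1(L;\mathbb Z)\cong\mathcal M$.

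Let $W=F_2\times F_2\times F_2$, a product of three free groups of rank two. Let $P$ be the graph product of copies of $W$ over the $1$-skeleton of $L$. For a possibly empty simplex $\sigma$, let $P_\sigma$ be the product of its vertex groups.

Let $Y$ be the geometric realisation of the poset of cosets $gP_\sigma$. For finite $L$ this is a right-angled building, which is contractible [Da]. Our $Y$ is an increasing union of such buildings, so it is contractible too.

The group $G'$ acts on $Y$ with finitely many orbits of simplices. The vertices $gP_\emptyset$ have stabilisers conjugate to $\Gamma'$. Since $\Gamma$ acts freely on $L$, every other simplex $gP_{\sigma_0}\subset\dots\subset gP_{\sigma_r}$ has stabiliser conjugate to $P_{\sigma_0}\times\ker(\Gamma'\to\Gamma)$. Taking $\Gamma'=\Gamma$, part (1) follows by assembling a classifying space from those of the stabilisers [Ge, §§6.1, 7.3].

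Let $Y_0\subset Y$ be the subcomplex spanned by the cosets with $\sigma\neq\emptyset$. Each of its simplex stabilisers has $W$ as a direct factor. The Laplacians of $W$ in degrees $\le2$ are invertible. Indeed, in a product of three trees, a cell of dimension $\le2$ has a factor of dimension $0$, and $\Delta_0$ is invertible for $F_2$. Hence $H_j(W;\mathcal NG')=0$ for $j\le2$.

By the Hochschild–Serre spectral sequence, the same vanishing holds for all stabilisers in $Y_0$. The equivariant homology spectral sequence [Br, VII.7] then gives $H_j^{G'}(Y_0;\mathcal NG')=0$ for $j\le2$. Thus
$$H_j(G';\mathcal NG')\cong H_j^{G'}(Y,Y_0;\mathcal NG')\qquad(j\le2).$$

The space $Y$ is obtained from $Y_0$ by attaching one cone on $L$ for each element of $P$. So
$$H_s(Y,Y_0;\mathbb Z)=\mathbb ZG'\otimes_{\mathbb Z\Gamma'}\tilde H_{s-1}(L).$$
This vanishes for $s\le1$ and is induced from $\mathcal M$ for $s=2$. The spectral sequence
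$$\operatorname{Tor}_r^{\mathbb ZG'}\big(\mathcal NG',H_s(Y,Y_0;\mathbb Z)\big)\Rightarrow H^{G'}_{r+s}(Y,Y_0;\mathcal NG')$$
now proves (2). ∎

## 4. A band whose dimension depends on the field

Suppose a group $\Lambda$ contains a central element $z$ of infinite order. For $\theta\in[-\pi,\pi]$, define a positive trace by
$$\tau_\theta(z^n)=e^{in\theta},\qquad\tau_\theta(g)=0\quad(g\notin\langle z\rangle).$$
Its von Neumann algebra acts by right translations on the Hilbert space $\mathcal H_\theta(\Lambda)$ of functions with $f(\gamma z)=e^{i\theta}f(\gamma)$ that are square-summable modulo $\langle z\rangle$. We have $\tau=\int\tau_\theta\,\frac{d\theta}{2\pi}$, and $\tau_0$ is the usual trace of $\Lambda/\langle z\rangle$.

Consider a hyperbolic triangle group and an extension of it:
$$A=\langle a,b\mid a^5=b^5=(ab)^5=1\rangle,$$
$$\tilde A=\langle a,b,z\mid z\text{ central},\ a^5=b^5=1,\ (ab)^5=z\rangle .$$

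The element $z$ has infinite order. To see this, let $\zeta$ generate the centre of $\widetilde{\mathrm{PSL}}_2(\mathbb R)$. The three rotations generating $A$ have lifts with $\tilde a^5=\tilde b^5=\tilde w^5=\tilde a\tilde b\tilde w=\zeta$ [Mi, §3]. Hence $(\tilde a\tilde b)^5=\zeta^4$. The assignment $a\mapsto(\tilde a,-\frac15)$, $b\mapsto(\tilde b,-\frac15)$ maps $\tilde A$ to $(\widetilde{\mathrm{PSL}}_2(\mathbb R)\times\mathbb R)/\langle(\zeta,-1)\rangle$ and sends $z$ to $(1,2)$, which has infinite order.

Every central extension of a hyperbolic group by $\mathbb Z$ is given by a bounded cocycle [NR]. Fix a bounded normalised cocycle $\omega:A\times A\to\mathbb Z$ defining $\tilde A$.

The next lemma is an elementary substitute for the twisted $L^2$-index theorem used in [G91]. Its proof is a version of the classical relation between signatures and Cayley transforms.

**Lemma 4.1.** *There are a self-adjoint $h\in\mathbb Q(i)[\tilde A]$ and $\kappa\in(0,1)$ with the following property. For $|\theta|\le1$, the spectrum of $h$ on $\mathcal H_\theta(\tilde A)$ lies in $[-\frac12,\frac12]\cup[2,\infty)$, and $Q=\chi_{[-1/2,1/2]}(h)$ satisfies*
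$$\tau_\theta(Q)=\kappa(\theta):=\kappa+\frac{\theta}{10\pi}.$$

*Proof.* Put $U=ia$ and $V=ib$. Since $U^5=V^5=i$, the elements $1-U$ and $1-V$ are invertible in $\mathbb Q(i)[\tilde A]$. Define the self-adjoint elements
$$X=i(1+U)(1-U)^{-1},\qquad Y=i(1+V)(1-V)^{-1}.$$
For $s\ge0$, put $X_s=X+is$ and $U_s=(X_s+i)^{-1}(X_s-i)$. Then $U_0=U$, $\|U_s\|<1$ for $s>0$, and $V=(Y-i)(Y+i)^{-1}$. Multiplying out gives
$$1-U_sV=2i\,(X_s+i)^{-1}(X_s+Y)(Y+i)^{-1}.\tag{4.1}$$
At $s=0$ the left side is $1+ab$. Since $(ab)^5=e^{i\theta}$, it is invertible, uniformly for $|\theta|\le1$. So $X+Y$ is uniformly invertible as well.

Use the branch of $\log$ with argument in $(-\frac\pi2,\frac{3\pi}2)$, and set
$$\Phi(s)=\tau_\theta\big[\log(1-U_sV)+\log(X_s+i)+\log(Y+i)-\log(X_s+Y)\big].$$
All four spectra avoid the branch cut. The derivative of $\tau_\theta(\log T_s)$ is $\tau_\theta(T_s^{-1}T_s')$, which is additive over products. So $\Phi$ is constant by (4.1). Letting $s\to\infty$ and using $1-V=2i(Y+i)^{-1}$, we find $\Phi=\log(2i)$. Taking imaginary parts at $s=0$ gives
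$$\pi\,\tau_\theta\big(\chi_{(-\infty,0)}(X+Y)\big)=\operatorname{Im}\tau_\theta\log(1+ab)+\tau_\theta\arg(X+i)+\tau_\theta\arg(Y+i)-\frac\pi2 .$$

The two $\arg$ terms do not depend on $\theta$, since they are computed in the finite groups $\langle a\rangle$ and $\langle b\rangle$. The element $ab$ has order $5$ in $A$, so the power series of the logarithm gives
$$\tau_\theta\log(1+r\,ab)=\tfrac15\log(1+r^5e^{i\theta})\qquad(0<r<1).$$
As $r\to1$, the imaginary part tends to $\theta/10$.

Thus the negative spectral projection of $X+Y$ has trace $\kappa+\theta/10\pi$ for some constant $\kappa$. This trace lies in $[0,1]$ for $\theta=\pm1$, so $0<\kappa<1$.

Finally, all the spectra of $X+Y$ lie in a fixed set $[-C,-c]\cup[c,C]$. Choose a rational polynomial that has absolute value at most $\frac12$ on the first interval and is at least $2$ on the second. Let $h$ be its value at $X+Y$. ∎

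## 5. Many sites

Fix $d\ge5$. Let $\mathcal L=\{\ell_1,\ell_2,\dots\}$, where $\ell_1=1$ and $\ell_{m+1}=3^{\ell_m}$.

**Proposition 5.1.** *There are a group $\Gamma$ of type $F_\infty$, a central extension $\tilde\Gamma$ of $\Gamma$ by $\langle z\rangle\cong\mathbb Z$, and a matrix $D$ over $\mathbb Q(i)[\tilde\Gamma]$ with the following properties.*

*The extension has a normalised cocycle $\Omega$ such that $\Omega(\cdot,\gamma)$ is bounded for each $\gamma\in\Gamma$. Moreover, put $Z_\theta(t)=\operatorname{Tr}_\theta e^{-tD^*D}$. For all large $\ell\in\mathcal L$, with $k=\ell^d$,*
$$Z_0(\ell^{d+3})\le C\kappa^k,\tag{5.1}$$
$$Z_\theta(t)\ge e^{-C\ell}\,\kappa(\theta)^k\qquad(|\theta|\le1,\ 0\le t\le2^\ell).\tag{5.2}$$

### 5.1 The group

Let $R$ be the right-angled Artin group
$$R=\langle r_n\ (n\in\mathbb Z)\mid[r_m,r_n]=1\text{ if }|m-n|\in\mathcal L\rangle.$$
For $m\ne n$, the subgroup $\langle r_m,r_n\rangle$ is $\mathbb Z^2$ if $|m-n|\in\mathcal L$, and is free of rank two otherwise. Put
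$$\Gamma_0=\Big(\bigoplus_{\mathbb Z^d}A\Big)\times\Big(\bigoplus_{\mathbb Z}\mathbb Z/2\Big)^{d+1}\times R^d,\qquad\Gamma_1=\Gamma_0\rtimes\mathbb Z^{d+1}.$$
The basis $s_0,\dots,s_d$ of $\mathbb Z^{d+1}$ acts as follows. Each $s_i$ shifts the $i$-th copy of $\bigoplus\mathbb Z/2$. For $i\ge1$, it also shifts the generators of the $i$-th copy of $R$ and translates the index set $\mathbb Z^d$ by $e_i$.

The group $\Gamma_1$ embeds diagonally in
$$(A\wr\mathbb Z^d)\times(\mathbb Z/2\wr\mathbb Z)^{d+1}\times(R\rtimes\mathbb Z)^d.$$
We enlarge each factor to a group of type $F_\infty$.

*The wreath products.* A permutational wreath product $B\wr_X T$ is of type $F_\infty$ provided that $B$ and $T$ are, and that $T$ acts on every $X^n$ with finitely many orbits and with stabilisers of type $F_\infty$ [BCK, KM]. These conditions hold for Thompson's group $\mathbf F$ acting on the set $\mathbb D$ of dyadic rationals in $(0,1)$ [BCK, §6]. They therefore hold for $\mathbf F^d$ acting on $\mathbb D^d$. Choosing an element of $\mathbf F$ with an infinite orbit in $\mathbb D$ gives embeddings
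$$A\wr\mathbb Z^d\le A\wr_{\mathbb D^d}\mathbf F^d,\qquad\mathbb Z/2\wr\mathbb Z\le\mathbb Z/2\wr_{\mathbb D}\mathbf F.$$

*The group $R\rtimes\mathbb Z$.* It has the recursive presentation $\langle r,s\mid[r,s^nrs^{-n}],\ n\in\mathcal L\rangle$. The elements of $\mathcal L$ are odd, so the defining graph of $R$ has no triangles. The infinite cyclic cover of the presentation complex is therefore homotopy equivalent to the Salvetti complex of $R$, which is aspherical. By Sapir's theorem [Sap], a finitely generated group with an aspherical recursive presentation embeds in a group with a finite aspherical presentation. Let $R'$ be such a group containing $R\rtimes\mathbb Z$.

Now define
$$\Gamma=(A\wr_{\mathbb D^d}\mathbf F^d)\times(\mathbb Z/2\wr_{\mathbb D}\mathbf F)^{d+1}\times(R')^d\ \ge\ \Gamma_1 .$$
Let $\Omega$ be the pullback to $\Gamma$ of the following cocycle on the first factor:
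$$\Omega\big((f,g),(f',g')\big)=\sum_{x\in\mathbb D^d}\omega\big(f(x),(gf')(x)\big).$$
Its absolute value is at most $\|\omega\|_\infty|\operatorname{supp}f'|$, as required. In the extension $\tilde\Gamma$, the preimage of $\bigoplus A$ is the central product of copies $\tilde A_x$ of $\tilde A$. The trace $\tau_\theta$ is multiplicative over these copies.

### 5.2 The operator

We use the lamps $\mathbb Z/2$ to cut space into random boxes. This is a standard device in computations over lamplighter groups; see [DS, Gr].

Let $h$ be the element of Lemma 4.1, placed at $0\in\mathbb Z^d$. Let $\epsilon_i$ be the generator at position $0$ of the $i$-th copy of $\bigoplus\mathbb Z/2$. Put
$$\pi_i=\tfrac12(1+\epsilon_i),\qquad\iota_i=s_i^{-1}\pi_is_i,\qquad S_i=(1-\pi_i)s_i.$$
The matrix $D$ has $d+1$ columns. It sends $(u,v_1,\dots,v_d)$ to the following list, where $1\le i\le d$:
$$\begin{aligned}
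&\text{(a)}\quad(S_0-h)u;\\
&\text{(b)}\quad\iota_0(1-\pi_i)(s_i-1)u;\\
&\text{(c)}\quad\iota_0\iota_i(1-r^{(i)}_0)u,\quad\iota_0\pi_i(1-r^{(i)}_1)u;\\
&\text{(d)}\quad\iota_i(v_i-u),\quad(2S_i-1)v_i.
\end{aligned}$$

We may compute in $\mathcal H_\theta(\tilde\Gamma_1)=\ell^2(\mathbb Z^{d+1};\mathcal H_\theta(\tilde\Gamma_0))$. Here $(s_iu)(\mathbf x)=u(\mathbf x+e_i)$, and $g\in\tilde\Gamma_0$ acts at the point $\mathbf x$ as $s^{\mathbf x}gs^{-\mathbf x}$.

The translates of the $\pi_i$ commute with $\tilde\Gamma_0$ and are independent projections of trace $\frac12$. Diagonalise them. In direction $i$, cut between $n$ and $n+1$ whenever the $n$-th translate of $\pi_i$ equals $1$. Almost surely this divides $\mathbb Z^{d+1}$ into finite boxes. On a box, $\iota_i$ and $\pi_i$ are the indicators of the first and last layers in direction $i$, and $S_i$ is the shift with zero boundary value. Hence $D^*D$ is a direct sum over the boxes.

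Translate a box of shape $\mathbf n=(n_0,\dots,n_d)$ so that its points are $(j,x)$ with $1\le j\le n_0$ and $1\le x_i\le n_i$. Extend $u$ and the $v_i$ by zero outside it, and write $f(x)=u(1,x)$. On this box, $D^*D$ has the quadratic form
$$\begin{aligned}
q={}&\sum_{j,x}\|u(j+1,x)-h_xu(j,x)\|^2+\sum_{x\sim y}\|f(x)-f(y)\|^2\\
&+\sum_i\Big(\sum_{x_i=1}\|(1-r^{(i)}_1)f(x)\|^2+\sum_{x_i=n_i}\|(1-r^{(i)}_{n_i+1})f(x)\|^2\Big)\\
&+\sum_{i,j}\Big(\sum_{x_i=1}\|v_i(j,x)-u(j,x)\|^2+\sum_x\|2v_i(j,x+e_i)-v_i(j,x)\|^2\Big).
\end{aligned}$$
All sums run over points or edges of the box. Denote the corresponding operator by $q_{\mathbf n}$.

A prescribed box of shape $\mathbf n$ occurs with probability $w_{\mathbf n}=\prod_{i=0}^d2^{-n_i-1}$. Summing over the position of the origin in its box gives
$$Z_\theta(t)=\sum_{\mathbf n}w_{\mathbf n}\operatorname{Tr}_\theta e^{-tq_{\mathbf n}}.\tag{5.3}$$
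The total dimension on a box is $(d+1)|\mathbf n|$, where $|\mathbf n|=\prod_{i=0}^dn_i$.

### 5.3 Proof of the upper bound (5.1)

The projections $Q_x$ of Lemma 4.1 commute with $q_{\mathbf n}$ and are independent. Decompose the space according to their values, and let $B$ be the set of sites $x$ with $Q_x=0$. With respect to the trace, each site lies outside $B$ independently with probability $\kappa(\theta)$. We estimate $q$ on the summand given by a fixed $B$. All constants are independent of $\mathbf n$, $B$ and $\ell$.

**Step 1: it suffices to control $f$.** Put $\rho(j,x)=u(j+1,x)-h_xu(j,x)$, and take $\ell^2$-norms in $j$.

If $x\notin B$, then $\|h_x\|\le\frac12$, so
$$\|u(\cdot,x)\|\le2\|f(x)\|+2\|\rho(\cdot,x)\|.$$
If $x\in B$, then $\|h_x^{-1}\|\le\frac12$. Since $u(n_0+1,x)=0$, this gives
$$\|u(\cdot,x)\|\le\|\rho(\cdot,x)\|.$$
The first argument, applied to the terms (d), gives $\|v_i\|^2\le C(\|u\|^2+q)$. Therefore
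$$\|(u,v)\|^2\le C(\|f\|^2+q),\qquad\sum_{x\in B}\|f(x)\|^2\le q.\tag{5.4}$$
In particular, an estimate $\|f\|^2\le Kq$ with $K\ge1$ implies $q_{\mathbf n}\ge c/K$ on the summand.

**Step 2: boxes with a short side.** Suppose $n=n_i<\ell$ for some $i\ge1$. Let $f_1,\dots,f_n$ be the values of $f$ on a line in direction $i$. Let $q'$ be the sum of the terms (b), (c), (d) with index $i$ on this line, at $j=1$. By (b),
$$\|f_m-f_1\|^2\le nq'\qquad(1\le m\le n).$$

If $n\notin\mathcal L$, then $r_1$ and $r_{n+1}$ generate a free group, which acts by a multiple of its regular representation. Its spectral gap gives
$$\|f_1\|^2\le C\big(\|(1-r_1)f_1\|^2+\|(1-r_{n+1})f_1\|^2\big)\le Cnq'.$$
Hence $\sum_m\|f_m\|^2\le Cn^2q'\le C\ell^2q'$.

If $n\in\mathcal L$, then $3^n\le\ell$. Solving the recursion in (d) backwards from the zero boundary value gives $\|f_1\|^2\le C4^nq'$. Hence $\sum_m\|f_m\|^2\le Cn4^nq'\le C\ell^2q'$.

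Summing over the lines, we obtain in both cases
$$q_{\mathbf n}\ge c\,\ell^{-2}.\tag{5.5}$$

**Step 3: the remaining boxes.** Suppose $n_1,\dots,n_d\ge\ell$. Cover the set of sites by at most $|\mathbf n|$ cubes of side $\ell$ contained in it, with multiplicity at most $2^d$. Let $\mu$ be the minimum of $|B\cap\mathcal K|$ over these cubes $\mathcal K$.

Let $\bar f$ be the mean of $f$ on one cube $\mathcal K$. The Poincaré inequality gives
$$\sum_{\mathcal K}\|f-\bar f\|^2\le\ell^2\sum_{x\sim y\text{ in }\mathcal K}\|f(x)-f(y)\|^2 .$$
We also have
$$\mu\|\bar f\|^2\le2\sum_{B\cap\mathcal K}\|f\|^2+2\sum_{\mathcal K}\|f-\bar f\|^2,\qquad\sum_{\mathcal K}\|f\|^2=k\|\bar f\|^2+\sum_{\mathcal K}\|f-\bar f\|^2.$$
Combine these, sum over the cubes, and use (5.4) and $\mu\le k$. The result is $\mu\|f\|^2\le Ck\ell^2q$. By Step 1,
$$q_{\mathbf n}\ge\frac{c\,\mu}{k\ell^2}.\tag{5.6}$$

For $s\ge0$ we have $e^{-s\mu}\le\sum_{\mathcal K}e^{-s|B\cap\mathcal K|}$. Averaging over $B$ therefore gives
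$$\operatorname{Tr}_0e^{-tq_{\mathbf n}}\le(d+1)|\mathbf n|^2\big(\kappa+e^{-ct/(k\ell^2)}\big)^k.$$

Now take $t=\ell^{d+3}=k\ell^3$. Since $\sum w_{\mathbf n}|\mathbf n|^2<\infty$, this estimate together with (5.3) and (5.5) yields
$$Z_0(t)\le Ce^{-ck\ell}+C(\kappa+e^{-c\ell})^k\le C\kappa^k.$$
The last inequality uses $ke^{-c\ell}\to0$. This proves (5.1).

### 5.4 Proof of the lower bound (5.2)

Keep only the term $\mathbf n=(\ell,\dots,\ell)$ in (5.3). It has $w_{\mathbf n}\ge e^{-C\ell}$.

Since $\ell\in\mathcal L$, the $2d$ elements $r_1^{(i)},r_{\ell+1}^{(i)}$ generate a copy of $\mathbb Z^{2d}$. Let $e$ be the product of the $k$ projections $Q_x$ and the $2d$ spectral projections $\chi\{|1-r|\le2^{-\ell}\}$ of these elements. Then
$$\tau_\theta(e)\ge\kappa(\theta)^k\,(2^{-\ell}/\pi)^{2d}.$$

For $\xi$ in the range of $e$, set
$$u(j,x)=h_x^{\,j-1}\xi,\qquad v_i(j,x)=2^{1-x_i}\,u\big(j,x-(x_i-1)e_i\big).$$
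The map $\xi\mapsto(u,v)$ is given by a matrix over the von Neumann algebra, and $\|(u,v)\|\ge\|\xi\|$. Its image is therefore a Hilbert submodule of dimension $\tau_\theta(e)$.

The only nonzero terms of $q$ are the terms (a) with $j=\ell$, the terms (c), and the terms (d) with $x_i=\ell$. Each is at most $4^{1-\ell}\|\xi\|^2$. So for large $\ell$,
$$q\le C\ell^{d+1}4^{-\ell}\|\xi\|^2\le2^{-\ell}\|(u,v)\|^2.$$
Thus $\operatorname{Tr}_\theta e^{-tq_{\mathbf n}}\ge\exp(-1)\,\tau_\theta(e)$ for $t\le2^\ell$. This proves (5.2) and completes the proof of Proposition 5.1. ∎

## 6. Proof of Theorem A

Choose $d$ with $(2d-4)/(d+4)>2-\varepsilon$. Take $\Gamma$, $\tilde\Gamma$ and $D$ from Proposition 5.1, and let $D_\Gamma$ be the image of $D$ over $\Gamma$. Consider the stacked matrices
$$D_1=\binom{D_\Gamma}{(1-z)I}\ \text{ over }\Gamma\times\langle z\rangle,\qquad D_2=\binom{D}{(1-z)I}\ \text{ over }\tilde\Gamma.$$
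Both are injective, because $1-z$ is. Decomposing over $\theta$ gives
$$\Theta_{D_1}(t)=Z_0(t)\int e^{-t|1-e^{i\theta}|^2}\frac{d\theta}{2\pi},\qquad\Theta_{D_2}(t)=\int Z_\theta(t)\,e^{-t|1-e^{i\theta}|^2}\frac{d\theta}{2\pi}.$$

In the second integral, take $t=\ell^{2d-4}$ and keep only $\ell^{2-d}\le\theta\le2\ell^{2-d}$. On this interval $t|1-e^{i\theta}|^2\le4$ and $\kappa(\theta)^k\ge\kappa^ke^{c\ell^2}$. The factor $e^{c\ell^2}$ outweighs both $e^{-C\ell}$ and the length of the interval. Hence, for large $\ell\in\mathcal L$,
$$\Theta_{D_1}(\ell^{d+3})\le C\kappa^k,\qquad\Theta_{D_2}(\ell^{2d-4})\ge\kappa^ke^{c\ell^2}.\tag{6.1}$$

**The groups.** Clear the denominators of $D$. Then replace each coefficient $\alpha+i\beta$ by the block $\left(\begin{smallmatrix}\alpha&-\beta\\ \beta&\alpha\end{smallmatrix}\right)$. The resulting integral matrix is unitarily equivalent to a scalar multiple of $D\oplus\bar D$, where the bar denotes conjugation of coefficients. Let $\mathcal M$ be the $\mathbb Z\Gamma$-module presented by its image over $\Gamma$.

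Take $P$ from Proposition 3.1, and put
$$G=P\rtimes\Gamma,\qquad\tilde G=P\rtimes\tilde\Gamma.$$
Then $\tilde G$ is the central extension of $G$ defined by the pullback of $\Omega$. As a set it is $G\times\mathbb Z$, and right multiplication by a generator $(s,0)$ is
$$(g,n)\mapsto(gs,\,n+\Omega(g,s)).$$
Since $\Omega(\cdot,s)$ is bounded, the identity map $\tilde G\to G\times\mathbb Z$ is Lipschitz in both directions. (This observation is due to Gersten [Gs].) This proves (1).

Over $\Gamma\times\langle z\rangle$ or $\tilde\Gamma$, the module $\mathcal M$ is presented by the same relations together with $(1-z)I$. Conjugating coefficients does not change $N_{D_1}$ or $N_{D_2}$. So Proposition 3.1 and Lemmas 2.1 and 2.2 give
$$N_2^{G\times\mathbb Z}\approx2N_{D_1},\qquad N_2^{\tilde G}\approx2N_{D_2}.\tag{6.2}$$
In particular, both second $L^2$-Betti numbers vanish.

Let $t=\ell^{d+4}$. For large $\ell$ we have $t/C\ge\ell^{d+3}$ and $t^{2-\varepsilon}\le\ell^{2d-4}/C$, and the error terms in (2.1) are $o(\kappa^k)$. From (6.1) and (6.2) we obtain
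$$\Theta_2^{G\times\mathbb Z}(t)\le C\kappa^k,\qquad\Theta_2^{\tilde G}(t^{2-\varepsilon})\ge c\,\kappa^ke^{c\ell^2}.$$
This proves the heat estimate in (2), with $\delta=1/(d+4)$. By (2.1), the same two bounds exclude any inequality $N_2^{\tilde G}(\lambda)\le CN_2^{G\times\mathbb Z}(C\lambda)$ near $0$.

**The manifolds.** Take a finite $3$-dimensional simplicial complex with $\pi_1=G$ and $\pi_2=0$. Embed it in $\mathbb R^8$, and let $M$ be the boundary of a smooth regular neighbourhood. By general position, $\pi_1M=G$ and $\pi_2M=0$. Let $E\to M$ be the principal circle bundle whose Euler class is the class of the extension, so that $\pi_1E=\tilde G$.

The universal covers of $E$ and $M\times S^1$ are $2$-connected. By Lemma 2.2, (6.2) holds for their cellular Laplacians. Analytic and cellular spectral density functions are equivalent under $\approx$ (Dodziuk, Efremov, Gromov–Shubin; see [Lü1, Theorem 2.68]). So (2) holds for the heat kernels on $2$-forms, for any Riemannian metrics.

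It remains to compare the universal covers. Give $E$ a connection metric. Its universal cover $\tilde E$ is a principal $\mathbb R$-bundle over $\tilde M$, on which $z$ acts as translation by $1$. Let $\varphi:\tilde G\to\mathbb Z$ be the second coordinate. Choose $\chi\in C_c^\infty(\tilde E)$ with $\sum_\gamma\chi(\gamma^{-1}y)=1$, and put
$$\psi_0(y)=\sum_{\gamma\in\tilde G}\varphi(\gamma)\chi(\gamma^{-1}y),\qquad\psi(y)=\int_0^1\big(\psi_0(y+s)-s\big)\,ds.$$
Since $\varphi$ is Lipschitz, $d\psi_0$ and $d\psi$ are bounded. Since $\psi_0(y+1)=\psi_0(y)+1$, we have $\psi(y+s)=\psi(y)+s$ for all $s\in\mathbb R$.

Thus $(\mathrm{pr},\psi):\tilde E\to\tilde M\times\mathbb R$ is a diffeomorphism. With respect to the horizontal and vertical directions, its differential is unipotent with a bounded off-diagonal block. It is therefore bi-Lipschitz. This proves (3). ∎

**Remarks.**

1. Shrinking the circle fibres makes the off-diagonal block as small as we like. So the bi-Lipschitz constant in (3) can be taken arbitrarily close to $1$.
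2. Multiply both groups by $F_2^{\,p-2}$. By the Künneth formula, the new heat trace in degree $p$ equals the old one in degree $2$, up to an error $O(e^{-ct})$. So invariance fails in every degree $p\ge2$.
3. Steps 2 and 3 of §5.3 work for any integer $\ell\ge1$, with (5.5) replaced by $q_{\mathbf n}\ge c\,9^{-\ell}$. They give $N_2(c\,3^{-\ell})\le Ce^{-c\ell^d}$ for both groups. This is why both Novikov–Shubin numbers are $\infty$.

## 7. Proof of Theorem B

The proof uses semiclassical quasimodes, in the spirit of Davies [Dv]. Kammeyer [Ka] recently used a similar element, by a different mechanism, to disprove the determinant approximation conjecture.

Write $H=\langle a,b,z\mid bab^{-1}=za,\ z\text{ central}\rangle$ and $D=b-a-1$. Take the Fourier transform on $\langle a,z\rangle\cong\mathbb Z^2$. Then $D$ becomes the family of operators on $\ell^2(\mathbb Z)$ given by
$$(Df)(n)=f(n+1)-g_nf(n),\qquad g_n=1+e^{i(\phi+n\theta)},\qquad(\phi,\theta)\in(\mathbb R/2\pi\mathbb Z)^2.$$
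The trace of an element of $\mathcal NH$ is the average over $(\phi,\theta)$ of any one of its diagonal entries.

**Injectivity.** For almost every $(\phi,\theta)$ all the $g_n$ are nonzero, so the kernel has dimension at most one. The diagonal entries of the kernel projection then sum to at most $1$. Since they all have the same average, that average is $0$.

**Small singular values.** Let $K$ be large, let $1/K\le\theta\le2/K$, and let $0\le\phi<\theta$. Put $m=\lfloor\pi/\theta\rfloor$ and $p_n=g_0\cdots g_{n-1}$, with $p_0=1$. Define $f(n)=p_n$ for $0\le n<m$, and $f(n)=0$ otherwise. Then $Df$ is supported on $\{-1,m-1\}$, and
$$\|Df\|^2=|p_0|^2+|p_m|^2.$$

The numbers $|g_n|=2\cos\frac{\phi+n\theta}2$ decrease for $0\le n<m$. At least $cK$ of them are $\ge\sqrt2$, and at least $cK$ of them are $\le2\cos\frac{3\pi}8<1$. So
$$\max_{n<m}|p_n|\ge e^{cK}\max(|p_0|,|p_m|),$$
and hence $\|Df\|\le2e^{-cK}\|f\|$.

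For arbitrary $\phi$, start such a vector at every $n$ with $\phi+n\theta\in[0,\theta)$ modulo $2\pi$. Consecutive starting points are at least $2\pi/\theta-1$ apart. So these vectors have disjoint supports, and so do their images under $D$. They span a Hilbert submodule on which $\|D\xi\|\le2e^{-cK}\|\xi\|$. Its dimension is the probability that $0$ is a starting point, namely
$$\frac1{4\pi^2}\int_{1/K}^{2/K}\theta\,d\theta\ \ge\ \frac1{4\pi^2K^2}.$$
Therefore $N_D(\lambda)\ge c/\log^2(1/\lambda)$ near $0$.

**Polynomial growth.** By Gromov's theorem, a group of polynomial growth has a torsion-free nilpotent subgroup of finite index. If this subgroup is not abelian, take a noncentral element of its second centre and an element that does not commute with it. These two elements generate a copy of $H$, so positivity fails. For virtually abelian groups positivity is known [Lo, Lü2]. This proves (1).

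**A finite classifying space.** Apply Proposition 3.1 with $\Gamma'=\Gamma=H$ and $\mathcal M=\mathbb ZH/\mathbb ZH\,D$. The group $G=P\rtimes H$ has a finite classifying space, and $N_2^G\approx N_D$ by Lemma 2.2. This proves (2). ∎
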